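\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\newcommand{\E}{\mathbf{E}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\e}{\varepsilon}
\newcommand{\di}{\mathrm{d}}
\newcommand{\ex}{\mathrm{e}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bI}{\mathbb{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Div}{div}
\numberwithin{equation}{section}

\begin{document}
\title{Homogenization of a multivariate diffusion with\\
semipermeable interfaces of non-vanishing strength}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a multivariate diffusion that crosses a dense family of parallel semipermeable
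interfaces with oblique penetration. The limit theorems of Aryasova, Pavlyukevich and Pilipenko
for this model require regularly spaced interfaces whose bias tends to zero. We allow arbitrary
positions and biases of order one, provided that two explicit cumulative characteristics of the
interfaces stay bounded. We prove relative compactness of the solutions and compute all their
limit points. In general the interfaces change the diffusion matrix, and we give a necessary and
sufficient condition for it to stay unchanged. For interfaces with small bias we also obtain
strong convergence, its exact rate, and the limit law of the error.
\end{abstract}

\noindent\textbf{Keywords:} local times, homogenization, semipermeable interfaces, laminates,
divergence form operators, effective diffusion, rate of convergence.

\smallskip
\noindent\textbf{2020 Mathematics Subject Classification:} 60H10, 60F17, 60J55, 35B27

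\section{Setting and the main results}

A material assembled from very many thin layers looks homogeneous on a macroscopic scale, and
homogenization theory computes the coefficients of this apparent medium, see Bensoussan et al.\
\cite{BLP} and Tartar \cite{Tartar}. When adjacent layers are separated by semipermeable
membranes, a diffusing particle receives a singular push at each contact with a membrane, and its
equation of motion contains local times. Aryasova, Pavlyukevich and Pilipenko \cite{APP1} proved
that membranes placed at distances of order $\e$, each with a bias of order $\e$, act in the limit
as a regular drift and leave the diffusion matrix intact. The present paper treats membranes whose
bias need not be small and whose positions are arbitrary.

We write $z=(x,y)\in\bR\times\bR^n$, $n\geq1$, and number the coordinates by $0,\dots,n$. (The case
$n=0$ is covered by appending an independent Brownian coordinate.) For each $\e>0$, let
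$(a^\e_k)_{k\in\mathbb Z}$ be a strictly increasing sequence without accumulation points. The
particle $Z^\e=(X^\e,Y^\e)$ obeys the stochastic differential equation (SDE)
\begin{equation}\label{e:Z}
Z^\e_t=z+\int_0^t\sigma^\e(Z^\e_s)\,\di W_s+\int_0^tb^\e(Z^\e_s)\,\di s
+\sum_k\int_0^t\gamma^\e_k(Y^\e_s)\,\di L^{a^\e_k}_s(X^\e).
\end{equation}
Here $W$ is an $m$-dimensional Brownian motion, $L^a$ is the symmetric local time, and
$\gamma_k^\e=(\beta^\e_k,\alpha^\e_k)$ takes values in $(-1,1)\times\bR^n$. Thus
$\frac12(1\pm\beta_k^\e)$ are the penetration probabilities of the $k$-th membrane, and
$\alpha_k^\e$ is the slide along it. Solutions are considered up to the explosion time
$\lim_{R\to\infty}\tau_R$, where $\tau_R$ is the exit time from the ball $D_R=\{|z|<R\}$.

We encode all the membranes in two \emph{potentials} $w^\e(x,y)>0$ and $h^\e(x,y)\in\bR^n$. For
$x\in[a^\e_k,a^\e_{k+1})$ they take values $w^\e_k(y)$ and $h^\e_k(y)$ that satisfy
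\begin{equation}\label{e:wh}
\frac{w^\e_k-w^\e_{k-1}}{w^\e_k+w^\e_{k-1}}=\beta^\e_k,\qquad
\frac{h^\e_k-h^\e_{k-1}}{w^\e_k+w^\e_{k-1}}=\alpha^\e_k .
\end{equation}
One may start this recursion from $w^\e(0,\cdot)=1$, $h^\e(0,\cdot)=0$, but any solution will do.

We call a family of Borel functions $f^\e(x,y)$ \emph{layered} if on every bounded set these
functions are bounded and Lipschitz continuous in $y$, uniformly in $x$ and $\e$. No regularity
in $x$ is required. The same word is used for a single function.

\smallskip
\noindent\textbf{Assumptions A:}

\smallskip
\noindent\textbf{A}$_{\rm coeff}$: The functions $\sigma^\e$, $b^\e$ are Borel and locally bounded
uniformly in $\e$, and the family $\Sigma^\e=\sigma^\e(\sigma^\e)^T$ is layered.

\smallskip
\noindent\textbf{A}$_\Sigma$: On every bounded set, $\Sigma^\e$ is positive definite uniformly
in $z$ and $\e$.

\smallskip
\noindent\textbf{A}$_{\rm mem}$: The families $\log w^\e$ and $h^\e$ are layered.

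\smallskip
For a single value of $\e$, condition \textbf{A}$_{\rm mem}$ only says that each $\gamma^\e_k$ is
locally Lipschitz and $|\beta^\e_k|<1$.

\begin{thm}\label{t:exist}
Under Assumptions \emph{\textbf{A}}, for all $\e$ and $z$ equation \eqref{e:Z} has a weak solution.
It is unique in law and strong Markov. It does not explode if $\sigma^\e$, $b^\e$ and
$\sup_k|\gamma^\e_k|$ are bounded and $\inf_k(a^\e_{k+1}-a^\e_k)>0$.
\end{thm}

The limits of $Z^\e$ need not solve an equation of the type \eqref{e:Z}, so we describe them by
their generators. A triple $(A,B,\rho)$ of a matrix, a vector and a positive function is
\emph{admissible} if $A$ and $\log\rho$ are layered, $B$ is Borel and locally bounded, and
$A\xi\cdot\xi/|\xi|^2$ is locally bounded away from zero. The matrix $A$ may be non-symmetric. Put
\[
\cL u=\frac1{2\rho}\big(\Div(A\nabla u)+B\cdot\nabla u\big),\qquad
A=\begin{pmatrix}w&h^T\\ c&A'\end{pmatrix},\quad B=\begin{pmatrix}B^0\\B'\end{pmatrix}.
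\]
A continuous process $Z$ with $Z_0=z$, defined up to explosion, is an \emph{$\cL$-diffusion} if
\begin{equation}\label{e:MP}
u(Z_{t\wedge\tau_R})-\int_0^{t\wedge\tau_R}f(Z_s)\,\di s\quad\text{is a martingale}
\end{equation}
whenever $R>|z|$, $u\in H^1(D_R)\cap C(\overline D_R)$, $f\in C(\overline D_R)$, and $\cL u=f$
weakly in $D_R$.

Suppose that the first row $(w,h)$ of $A$ is \emph{piecewise Lipschitz}, that is, Lipschitz on
bounded subsets of each strip $(a_k,a_{k+1})\times\bR^n$ for some sequence $(a_k)$ without
accumulation points. Then we say that the triple \emph{represents} the equation of type \eqref{e:Z}
with membranes $a_k$ and coefficients
\begin{equation}\label{e:repr}
\sigma\sigma^T=\frac{A+A^T}{2\rho},\qquad
b^j=\frac{1}{2\rho}\Big(B^j+\sum_{i=0}^n\partial_iA^{ij}\Big),\qquad
\gamma_k=\frac{([w]_k,[h]_k)}{w(a_k+,\cdot)+w(a_k-,\cdot)} .
\end{equation}
The derivatives are taken a.e.\ inside the strips, and $[f]_k=f(a_k+,\cdot)-f(a_k-,\cdot)$.
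By \eqref{e:wh}, equation \eqref{e:Z} is represented by the triple $(A^\e,B^\e,\rho^\e)$ with
the first row $(w^\e,h^\e)$ and
\begin{equation}\label{e:triple}
\rho^\e=\frac{w^\e}{\Sigma^{\e,00}},\qquad A^\e+(A^\e)^T=2\rho^\e\Sigma^\e,\qquad
B^{\e,j}=2\rho^\e b^{\e,j}-\sum_{i=1}^n\partial_iA^{\e,ij}.
\end{equation}
Under Assumptions \textbf{A} these triples are admissible with bounds independent of $\e$.
Finally, we introduce the invertible change of coefficients
\begin{equation}\label{e:Lambda}
\Lambda(A,B,\rho)=(\mathsf r,\mathsf m,\mathsf e,\mathsf K,\mathsf k,\mathsf v,\rho)
:=\Big(\frac1w,\ \frac hw,\ \frac cw,\ A'-\frac{ch^T}{w},\ \frac{B^0}{w},\
B'-\frac{B^0h}{w},\ \rho\Big).
\end{equation}
Our main theorem says that exactly these combinations get averaged.

\begin{thm}\label{t:hom}
Under Assumptions \emph{\textbf{A}}, every sequence $\e\to0$ has a subsequence along which
$\Lambda^\e=\Lambda(A^\e,B^\e,\rho^\e)$ converges weakly in $L^2_\loc(\bR^{n+1})$. Along any
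sequence with this property the following holds.

\smallskip\noindent
(i) The limit equals $\Lambda(A,B,\rho)$ for an admissible triple. For each $z$, the corresponding
$\cL$-diffusion $Z$ exists and is unique in law.

\smallskip\noindent
(ii) For all $R>|z|$ outside a countable set,
$Z^\e_{\cdot\wedge\tau_R}\Rightarrow Z_{\cdot\wedge\tau_R}$. If $Z$ does not explode, then for every
$T>0$ the probability that $Z^\e$ explodes by time $T$ tends to zero, and
\[
Z^\e\Rightarrow Z\quad\text{in }C([0,T],\bR^{n+1}).
\]
(iii) If the first row of $A$ is piecewise Lipschitz, then $Z$ is the weak solution of the SDE
with coefficients \eqref{e:repr}.
\end{thm}

The next statement determines when the membranes alter the diffusion matrix. For a positive
definite $\Sigma$, define $\eta\in\bR^n$ and the Schur complement $S$ by
$\eta^i=\Sigma^{0i}/\Sigma^{00}$ and $S^{ij}=\Sigma^{ij}-\Sigma^{00}\eta^i\eta^j$,
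$1\leq i,j\leq n$. Let $\bar\eta$, $\bar S$ correspond to the effective matrix
$\bar\Sigma=(A+A^T)/(2\rho)$.

\begin{cor}\label{c:matrix}
In Theorem \ref{t:hom}, let $\sigma^\e=\sigma$ and $b^\e=b$ be independent of $\e$. Then a.e.
\[
\bar\Sigma^{00}\leq\Sigma^{00},\qquad\bar\eta=\eta,\qquad\bar S\geq S .
\]
Moreover, $\bar\Sigma=\Sigma$ a.e.\ if and only if $(w^\e,h^\e)$ converges strongly in $L^2_\loc$.
If this strong limit $(w,h)$ is piecewise Lipschitz, then $Z$ has the drift
$b+\Sigma^{00}\partial_x(w,h)/(2w)$ and has membranes at the jumps of $(w,h)$.
\end{cor}

The membranes may also be sticky. Given functions $\kappa^\e_k(y)$, let $M^\e(x,y)$ be constant
in $x$ on each $[a^\e_k,a^\e_{k+1})$, with jumps $[M^\e]_k=(w^\e_k+w^\e_{k-1})\kappa^\e_k$. Put
\[
\Theta^\e_t=t+\sum_k\int_0^t\kappa^\e_k(Y^\e_s)\,\di L^{a^\e_k}_s(X^\e).
\]

\begin{thm}\label{t:sticky}
In Theorem \ref{t:hom}, suppose that $Z$ does not explode. Let the family $M^\e$ be layered and
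converge locally uniformly to a function $M$ with $\partial_xM=2\rho g$ in the sense of
distributions, where $g$ is continuous. Then $(Z^\e,\Theta^\e)\Rightarrow(Z,\Theta)$ on bounded
time intervals, where $\Theta_t=\int_0^t(1+g(Z_s))\,\di s$. If $\kappa^\e_k\geq0$, the sticky
processes $Z^\e\circ(\Theta^\e)^{-1}$ converge in law to $Z\circ\Theta^{-1}$.
\end{thm}

Our last result sharpens the conclusion of \cite{APP1} in the regime studied there.

\smallskip
\noindent\textbf{Assumptions B:} We have $\sigma^\e=\sigma$, $b^\e=b$ and
$\gamma^\e_k(y)=\e\gamma(a^\e_k,y)$, where $\sigma,b,\gamma$ are bounded and Lipschitz. For a
bounded Lipschitz function $d$ with $\inf d>0$,
\[
\omega_\e:=\sup_k\big|\e^{-1}(a^\e_{k+1}-a^\e_k)-d(a^\e_k)\big|\to0 .
\]

\begin{thm}\label{t:rate}
Suppose that Assumptions \emph{\textbf{B}} are satisfied. Let $(Z^\e,W)$ be any weak solution of
\eqref{e:Z}, and let $Z$ be the strong solution, driven by the same $W$, of
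\begin{equation}\label{e:lim}
\di Z_t=\sigma(Z_t)\,\di W_t+\bar b(Z_t)\,\di t,\quad Z_0=z,\qquad
\bar b=b+\Sigma^{00}\gamma/d .
\end{equation}
(i) For $p\geq2$ and $T>0$ there is $C$ such that for all small $\e$
\[
\Big(\E\sup_{t\leq T}|Z^\e_t-Z_t|^p\Big)^{1/p}\leq C(\e+\omega_\e).
\]
(ii) Assume also that $\sigma,b,\gamma\in C^2_b$, $\inf\Sigma^{00}>0$, and $a^\e_k=I(\e k)$, where
$I(u)=\int_0^ud_0$, $d_0\in C^1_b$, $\inf d_0>0$. Then $d=d_0\circ I^{-1}$,
$\omega_\e=\mathcal O(\e)$, and $(Z,\e^{-1}(Z^\e-Z))\Rightarrow(Z,U)$, where $U_0=0$,
\begin{equation}\label{e:U}
\di U_t=(U_t\cdot\nabla)\bar b(Z_t)\,\di t+\sum_{l=1}^m(U_t\cdot\nabla)\sigma_l(Z_t)\,\di W^l_t
+\sqrt{\Sigma^{00}(Z_t)/3}\;\gamma(Z_t)\,\di\widehat W_t,
\end{equation}
and $\widehat W$ is a scalar Brownian motion independent of $W$. In particular, the order $\e$
in (i) is exact if $\gamma(z)\neq0$.
\end{thm}

\begin{rem}
The hypotheses of \cite{APP1} imply those of Theorem \ref{t:rate}(ii), with
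$\gamma=\beta\,(1,\theta)$. (The function denoted by $d$ there is our $d_0$. In the limit equation
it has to be read as $d_0\circ I^{-1}$, which is the rescaled spacing at the point $x$.)
That setting is also a special case of Theorem \ref{t:hom}. Indeed, \eqref{e:wh} then expresses
$\log w^\e$ and $h^\e$ through Riemann sums. They are layered for small $\e$ and converge locally
uniformly, and the limit satisfies $\partial_x(w,h)=2w\gamma/d$. Corollary \ref{c:matrix}
gives \eqref{e:lim}.
\end{rem}

\begin{rem}
Condition \textbf{A}$_{\rm mem}$ cannot simply be dropped. For a Brownian motion with $a^\e_k=k\e$
and a constant $\beta^\e_k=\beta>0$, the successively visited membranes form a biased random walk,
and $X^\e$ escapes at the speed $\beta/\e$.
\end{rem}

\begin{exa}
Let $n=1$, $\sigma=\mathrm{Id}$, $b=0$, $a^\e_k=k\e$ and $\gamma^\e_k=(-1)^k(\beta(y),\alpha(y))$,
where $\alpha,\beta$ are bounded Lipschitz functions and $|\beta|<1$. These membranes have
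strength of order one, and the biases of two neighbours add up to zero. We may take
$w^\e_k=1+(-1)^k\beta$ and $h^\e_k=(-1)^k\alpha$. Averaging \eqref{e:Lambda} over the two kinds of
layers gives $\rho=1$ and
\[
(\mathsf r,\mathsf m,\mathsf e,\mathsf K-1,\mathsf k,\mathsf v)
=\frac{(1,\,-\alpha\beta,\,\alpha\beta,\,\alpha^2,\,-\alpha'\beta,\,-\alpha\alpha')}{1-\beta^2}.
\]
Hence $w=1-\beta^2$, $c=-h=\alpha\beta$, $A'=1+\alpha^2$ and $B=-\alpha'(\beta,\alpha)$. The limit
solves
\begin{align*}
\di X_t&=\sqrt{1-\beta^2(Y_t)}\,\di W^1_t+\tfrac12\alpha(Y_t)\beta'(Y_t)\,\di t,\\
\di Y_t&=\sqrt{1+\alpha^2(Y_t)}\,\di W^2_t+\tfrac12\alpha(Y_t)\alpha'(Y_t)\,\di t .
\end{align*}
The motion across the layers is slowed down and the motion along them is accelerated. In
addition, there is a drift across the layers although the net bias is zero.
\end{exa}

\begin{exa}
Let $\sigma=\mathrm{Id}$, $b=0$, $a^\e_k=k\e$, $\alpha^\e_k=0$ and
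$\beta^\e_k(y)=\tanh(V(k\e,y)-V(k\e-\e,y))$, where $V$ is continuous and layered. Then
$w^\e_k=\ex^{2V(k\e,\cdot)}$, and the limit generator is
$\cL u=\frac12\ex^{-2V}\partial_x(\ex^{2V}u_x)+\frac12\Delta_yu$. Its formal drift $\partial_xV$
need not be a measure. For instance, $V$ may be a Brownian path in the variable $x$.
\end{exa}

The closest earlier work, besides \cite{APP1}, is its sequel \cite{APP2}. There the coefficients are
Lipschitz, the membranes may be sticky, and $\gamma^\e_k=\delta\gamma(a^\e_k,\cdot)$ with
$\delta\to0$ and with spacing as in Assumptions \textbf{B}. The diffusion matrix can then change
only through the scalar time change caused by stickiness. Both papers prove convergence in law
and give no rate. What is new here is the treatment of irregular membranes of non-vanishing
strength in Theorems \ref{t:hom} and \ref{t:sticky}, the criterion in Corollary \ref{c:matrix}, and
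the error analysis in Theorem \ref{t:rate}. On the other hand, \cite{APP2} covers time-dependent
coefficients and the ballistic regime $\delta/\e\to\infty$, which we do not consider. It also allows
$\Sigma$ to degenerate in the tangential directions, which we allow only in Theorem~\ref{t:rate}.

In dimension one, $1/w^\e$ is the scale density produced by the membranes, and general limit
theorems are due to Le Gall \cite{LeGall} and Freidlin and Wentzell \cite{FW}. In higher dimensions,
Weinryb \cite{Weinryb} treated periodic planar configurations, and Hairer and Manson \cite{HM}
treated a periodic medium with one interface.

Weak well-posedness is known under several sets of hypotheses, see Takanobu \cite{Takanobu}, Atar
and Budhiraja \cite{AB}, and \cite{APP1,APP2}. Some of these results include $|\beta|=1$ or a merely
continuous $\Sigma$. Theorem \ref{t:exist} complements them by allowing $\Sigma$ to be only
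measurable in $x$, as effective matrices may be.

Several of our tools are borrowed. The link between skew diffusions and divergence form operators
is discussed by Lejay \cite{Lejay}, Ramirez \cite{Ramirez}, and \'Etor\'e and Martinez \cite{EM}.
The first four entries of \eqref{e:Lambda} are the Murat--Tartar variables for laminates
\cite{Tartar}. The regularity of the flux in a laminate goes back to Chipot et al.\ \cite{CKV}.
Convergence of diffusions was derived from convergence of divergence form operators by Rozkosz
\cite{Rozkosz}. The proof of Theorem \ref{t:rate} is a version of the corrector method \cite{BLP}.

\medskip
\noindent\textbf{Sketch of the proof.}
In It\^o's formula for $u(Z^\e)$, the local time terms vanish when the flux
$q=w^\e u_x+h^\e\cdot\nabla_yu$ is continuous across the membranes. This is the transmission
condition of the operator $\Div(A^\e\nabla\,\cdot\,)$, in which the slides enter the antisymmetric
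part of $A^\e$. We show that $q$ and $\nabla_yu$ are H\"older continuous, with bounds that do not
depend on the number or the positions of the membranes. This gives uniqueness
(Section~\ref{s:eu}). Written as a system for $(u,q)$, the equation is linear in $\Lambda^\e$, so
weak convergence of $\Lambda^\e$ suffices to pass to the limit (Section~\ref{s:pde}).
Theorem~\ref{t:hom} then follows by the martingale problem method (Section~\ref{s:conv}).
Section~\ref{s:rate} is independent of the others and uses a piecewise quadratic corrector.

\medskip
\noindent\textbf{Notation.}
$W^{1,p}$, $W^{2,p}$ and $H^1=W^{1,2}$ are Sobolev spaces, and $e_0,\dots,e_n$ is the standard basis.
We write $\sigma^0$ for the first row of $\sigma$, $\sigma_l$ for its columns, and
$\cL_0=\frac12\sum_{i,j}\Sigma^{ij}\partial_i\partial_j+b\cdot\nabla$. Constants $C$ may change from
line to line; from Section \ref{s:pde} on they are independent of $\e$. The local time is
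normalized by Tanaka's formula $\di|X-a|=\sgn(X-a)\,\di X+\di L^a(X)$ with $\sgn0=0$. It grows
only on the set $\{X=a\}$.

\section{Existence and uniqueness. Proof of Theorem \ref{t:exist}}\label{s:eu}

In this section we omit $\e$. Let $(A,B,\rho)$ be an admissible triple and $D$ an open ball.
We use three known results.

\smallskip\noindent
\textbf{(D)} \emph{The Dirichlet problem} \cite[Theorems 8.3, 8.16, 8.22, 8.27]{GT}. For
$\lambda\geq0$, bounded $F$ and $M$, and $\varphi\in H^1(D)\cap C(\overline D)$, the problem
\begin{equation}\label{e:Dir}
\Div(A\nabla u)+B\cdot\nabla u-2\lambda\rho u=F+\partial_xM\ \text{ in }D,\qquad
u-\varphi\in H^1_0(D),
\end{equation}
has a unique weak solution. It is continuous on $\overline D$, equals $\varphi$ on $\partial D$, and
$\|u\|_\infty\leq\|\varphi\|_\infty+C(\|F\|_\infty+\|M\|_\infty)$.

\smallskip\noindent
\textbf{(R)} \emph{Interior gradient estimate.} Let $2\leq p<\infty$ and $D'\Subset D$. If
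$v\in H^1(D)$ solves $\Div(A\nabla v)+B\cdot\nabla v=F+\Div G$ with $F,G\in L^p(D)$, then
\[
\|v\|_{W^{1,p}(D')}\leq C\big(\|F\|_{L^p(D)}+\|G\|_{L^p(D)}+\|v\|_{L^2(D)}\big).
\]
This is the local form of Theorem 2.2 of Dong and Kim \cite{DK}. That theorem gives the
$W^{1,p}$ estimate and solvability in the whole space for non-symmetric $A$ that is measurable in
$x$ and has small mean oscillation in $y$. The local form follows from Caccioppoli's inequality
by multiplying by cutoff functions and raising the exponent in finitely many Sobolev steps.
In (D) and (R), the constants depend on the triple only through its admissibility bounds.

\smallskip\noindent
\textbf{(K)} \emph{Krylov's estimate for semimartingales} \cite{Krylov87}. Let $Z=Z_0+N+V$ be a
continuous semimartingale in $\bR^{n+1}$ with martingale part $N$, and let $\tau\leq K$ be a
stopping time. Suppose that $\di\langle N\rangle_t=a_t\,\di t$ with
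$K^{-1}\mathrm{Id}\leq a_t\leq K\,\mathrm{Id}$ on $[0,\tau]$, and that the variation of $V$ on
$[0,\tau]$ has mean at most $K$. Then for every Borel $f$
\[
\E\int_0^\tau|f(Z_t)|\,\di t\leq C(n,K)\|f\|_{L^{n+2}} .
\]

\begin{lem}\label{l:reg}
Let $F$ be bounded, let $M$ be layered, and let a bounded function $u\in H^1(D)$ solve
\begin{equation}\label{e:pde}
\Div(A\nabla u)+B\cdot\nabla u=F+\partial_xM\quad\text{in }D.
\end{equation}
Put $q=wu_x+h\cdot\nabla_yu$. Then $u$, $\nabla_yu$ and $q-M$ belong to $W^{1,p}(D')$ for all
$p<\infty$ and $D'\Subset D$. Their norms are bounded in terms of $p$, $D$, $D'$, $\|u\|_\infty$,
$\|F\|_\infty$ and the bounds for $A$, $B$, $M$.
\end{lem}

\begin{proof}
The bound for $u$ is (R). For $1\leq j\leq n$ and small $\delta>0$ put
$\nabla^\delta f=(f(\cdot+\delta e_j)-f)/\delta$. In a smaller ball, $v=\nabla^\delta u$ solves
$\Div(A\nabla v)=\Div G$ with
\[
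G=-(\nabla^\delta A)\nabla u(\cdot+\delta e_j)+e_0\nabla^\delta M
+e_j\int_0^1(F-B\cdot\nabla u)(\cdot+t\delta e_j)\,\di t .
\]
Since $A$ and $M$ are Lipschitz in $y$, both $v$ and $G$ are bounded in $L^p_\loc$ uniformly in
$\delta$. Applying (R) with $B=0$ and letting $\delta\to0$, we get the bound for $\partial_ju$.

It follows that the vector field $J=A\nabla u-Me_0$ has $y$-derivatives in $L^p_\loc$. Its
component $J^0$ equals $q-M$, and \eqref{e:pde} gives
$\partial_xJ^0=F-B\cdot\nabla u-\sum_{i\geq1}\partial_iJ^i\in L^p_\loc$.
\end{proof}

\begin{prp}\label{p:ito}
Let $(A,B,\rho)$ represent equation \eqref{e:Z}, and let $Z$ be a weak solution. Let $u$ be as in
Lemma \ref{l:reg}, with $M$ independent of $x$ between the membranes. Then, as long as $Z$ stays in
a compact subset of $D$,
\begin{equation}\label{e:ito}
\di u(Z_t)=(\nabla u)^T\sigma(Z_t)\,\di W_t+\frac{F}{2\rho}(Z_t)\,\di t
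+\sum_k\frac{[M]_k(Y_t)}{w(a_k+,Y_t)+w(a_k-,Y_t)}\,\di L^{a_k}_t(X).
\end{equation}
\end{prp}

\begin{proof}
1. Fix $p>n+2$. Let $u$ be any continuous function that is locally of class $W^{2,p}$ in each strip,
up to its boundary. By Morrey's embedding, $u$ is $C^1$ on each closed strip. We claim that
\begin{equation}\label{e:ito0}
\begin{aligned}
\di u(Z)&=(\nabla u)^T\sigma\,\di W+\cL_0u\,\di t\\
&\quad+\sum_k\Big(\frac{1+\beta_k}2u_x(a_k+,Y)-\frac{1-\beta_k}2u_x(a_k-,Y)
+\alpha_k\cdot\nabla_yu(a_k,Y)\Big)\di L^{a_k}.
\end{aligned}
\end{equation}
After stopping we may use (K). Hence $Z$ spends no time in Lebesgue null sets, and
\eqref{e:ito0} is stable under convergence of $u$ in $W^{2,p}$ on each strip.

By a partition of unity, we may assume that $u$ has compact support which meets only one membrane,
say $\{x=0\}$. By convolution in $y$, we may assume that $j(y)=u_x(0+,y)-u_x(0-,y)$ is smooth. The
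function $u-\frac12|x|j(y)$ is then $C^1$ across the membrane, so it belongs to
$W^{2,p}_\loc(\bR^{n+1})$. For this function \eqref{e:ito0} follows from the classical It\^o formula
by mollification. For $\frac12|x|j(y)$ it follows from Tanaka's formula and the product rule. This
proves the claim.

2. Now let $u$ solve \eqref{e:pde}. In each strip $w$, $h$ and $M$ are Lipschitz. By Lemma
\ref{l:reg}, $u_x=(q-h\cdot\nabla_yu)/w$ is of class $W^{1,p}$ there, so step 1 applies. By
\eqref{e:repr}, inside the strips equation \eqref{e:pde} reads $2\rho\cL_0u=F$. Writing
$w_\pm=w(a_k\pm,\cdot)$, we have $1\pm\beta_k=2w_\pm/(w_++w_-)$. Thus the coefficient of
$\di L^{a_k}$ in \eqref{e:ito0} equals $[q]_k/(w_++w_-)$. Finally, $[q]_k=[M]_k$ because $q-M$ is
continuous.
\end{proof}

\begin{lem}\label{l:uniq}
For any admissible triple and any fixed $R$, property \eqref{e:MP} determines the law of
$Z_{\cdot\wedge\tau_R}$, and this process is strong Markov.
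\end{lem}

\begin{proof}
For $g\in C(\overline D_R)$ and $\lambda>0$, use (D) to solve $\lambda u-\cL u=g$ in $D_R$ with zero
boundary values. Then \eqref{e:MP} applies with $f=\lambda u-g$. For any stopping time $\vartheta$ we
obtain, on $\{\vartheta<\tau_R\}$,
\[
\int_0^\infty\ex^{-\lambda t}\,
\E\big[g(Z_{\vartheta+t})\bI(\vartheta+t<\tau_R)\,\big|\,\mathcal F_\vartheta\big]\,\di t
=u(Z_\vartheta).
\]
By uniqueness of Laplace transforms and right continuity, the conditional law at time $\vartheta+t$ of
the process killed at $\tau_R$ is a function of $Z_\vartheta$ that depends only on the triple. This
gives the strong Markov property and determines the finite dimensional distributions of the killed
process, cf.\ \cite[Theorem 4.4.2]{EK}. The stopped path is recovered from the killed one by
continuity.
\end{proof}

\noindent\emph{Proof of Theorem \ref{t:exist}.}
1. \emph{Uniqueness.} Apply Proposition \ref{p:ito} to the triple \eqref{e:triple} with $M=0$ and
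$F=2\rho f$, and exhaust $D_R$ by smaller balls. We see that any weak solution up to $\tau_R$
satisfies \eqref{e:MP}. Lemma \ref{l:uniq} gives uniqueness and the strong Markov property.

2. \emph{Existence.} By uniqueness, the laws of solutions stopped at $\tau_R$ are consistent, so it
suffices to construct one for each $R$. Changing the coefficients outside $D_R$, we may assume that
$\sigma$ and $b$ are bounded, $\Sigma$ is uniformly elliptic, there are finitely many membranes,
and the $\gamma_k$ are bounded and continuous with $\sup|\beta_k|<1$.

As in \cite{Takanobu}, we approximate the membranes by regular drifts. For small $\delta>0$ consider
\[
\di Z^\delta=\sigma\,\di W+b\,\di t+\sum_k\gamma_k(Y^\delta)\,\di\ell^\delta_k,\qquad
\di\ell^\delta_k=\frac{\Sigma^{00}(Z^\delta)\,\bI(|X^\delta-a_k|<\delta)}
{2\big(\delta-\beta_k(Y^\delta)(X^\delta-a_k)\big)}\,\di t .
\]
This equation has bounded coefficients and a weak solution \cite[Section 2.6]{Krylov80}. Let
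$\chi$ be a smooth function with $0\leq\chi\leq1$ that equals $1$ near $0$ and vanishes outside
a neighbourhood of $0$ of radius less than half the minimal gap. Put $G_0(x)=|x|\chi(x)$. Let
$G_\delta=G_0$ for $|x|\geq\delta$, and $G_\delta(x)=(x^2+\delta^2)/(2\delta)$ for $|x|<\delta$.
When $x=X^\delta-a_k\in(-\delta,\delta)$, we have
\[
G_\delta'(x)\beta_k\,\di\ell^\delta_k+\tfrac12G_\delta''(x)\Sigma^{00}\,\di t
=\Big(\frac{\beta_kx}\delta+\frac{\delta-\beta_kx}{\delta}\Big)\di\ell^\delta_k
=\di\ell^\delta_k .
\]
It\^o's formula therefore gives
\begin{equation}\label{e:G}
\begin{aligned}
\di G_\delta(X^\delta-a_k)&=\di N^\delta_k+\di\ell^\delta_k,\\
\di N^\delta_k&=G'_\delta\,(\sigma^0\di W+b^0\di t)
+\tfrac12G''_0\,\bI(X^\delta\neq a_k)\,\Sigma^{00}\,\di t .
\end{aligned}
\end{equation}
The coefficients of $N^\delta_k$ are bounded uniformly in $\delta$. Moreover $G_\delta\geq0$, and
$\ell^\delta_k$ grows only when $G_\delta\leq\delta$. Considering the first and the last point of
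growth in $[s,t]$, we get
\[
\ell^\delta_k(t)-\ell^\delta_k(s)\leq\delta+\sup_{s',t'\in[s,t]}|N^\delta_k(t')-N^\delta_k(s')| .
\]
Hence $(Z^\delta,W,\ell^\delta)$ is tight as $\delta\to0$, and $\sup_\delta\E\ell^\delta_k(T)<\infty$.
In particular, (K) holds uniformly in $\delta$, and so it also holds for any limit point
$(Z,W,\ell)$.

We pass to the limit in the equation and in \eqref{e:G} as in \cite[Section 2.6]{Krylov80}. By (K),
the bounded Borel integrands of $\di W$ and $\di t$ can be replaced by continuous ones with an error
that is small uniformly in $\delta$. The integrals $\int\gamma_k\,\di\ell^\delta_k$ converge since
$\gamma_k$ is continuous. Thus
$\di Z=\sigma\,\di W+b\,\di t+\sum_k\gamma_k(Y)\,\di\ell_k$, each $\ell_k$ grows only on
$\{X=a_k\}$, and \eqref{e:G} holds with $\delta=0$ and $G_0'(0)=0$. Since $G_0'(\cdot-a_k)$ vanishes on
all the membranes, Tanaka's formula for $G_0(X-a_k)$ is the same identity with $L^{a_k}(X)$ in place
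of $\ell_k$. So $\ell_k=L^{a_k}(X)$.

3. \emph{Non-explosion.} Under the additional hypotheses, $\sum_kG_0(\cdot-a_k)$ is bounded.
Summing \eqref{e:G} with $\delta=0$ over $k$ gives $\E\sum_kL^{a_k}_{t\wedge\tau_R}\leq C(1+t)$ with
$C$ independent of $R$. Hence $\E|Z_{t\wedge\tau_R}|$ is bounded in $R$, and
$\P(\tau_R\leq t)\to0$.\hfill$\Box$

\section{The elliptic problem for many membranes}\label{s:pde}

By Assumptions \textbf{A}, the functions $\Lambda^\e$ are locally bounded uniformly in $\e$. So every
sequence has a weakly convergent subsequence. In this section and the next one we work along a
sequence for which $\Lambda^\e\to\Lambda$ weakly in $L^2_\loc$.

\subsection{Convergence of solutions and fluxes}

\begin{lem}\label{l:adm}
$\Lambda=\Lambda(A,B,\rho)$ a.e.\ for an admissible triple $(A,B,\rho)$.
\end{lem}

\begin{proof}
Weak limits preserve upper and lower bounds, as well as Lipschitz constants in $y$. Hence
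$\mathsf m,\mathsf e,\mathsf K,\log\mathsf r,\log\rho$ have layered versions, and
$\mathsf k,\mathsf v$ are locally bounded. Inverting \eqref{e:Lambda} defines the triple, and only
ellipticity remains to be checked. For $(t,\xi')\in\bR\times\bR^n$ and
$\xi=(\mathsf rt-\mathsf m\cdot\xi',\xi')$ we have
\[
A\xi\cdot\xi=\mathsf rt^2+t(\mathsf e-\mathsf m)\cdot\xi'+\mathsf K\xi'\cdot\xi',
\]
and $|\xi|^2$ is locally comparable with $t^2+|\xi'|^2$. The same is true for each $\e$, with uniform
constants. The right-hand side is linear in $\Lambda$, so its lower bound $C^{-1}(t^2+|\xi'|^2)$ passes
to the weak limit. On the exceptional null set of $x$ we put $A=\mathrm{Id}$.
\end{proof}

\begin{lem}\label{l:stab}
Fix $D$, $\lambda\geq0$ and $\varphi$. Let $F^\e$ be uniformly bounded and converge weakly in $L^2(D)$
to $F$. Let $M^\e$ be layered and converge locally uniformly to $M$. Denote by $u^\e$ and $u$ the
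solutions of \eqref{e:Dir} with the data $(A^\e,B^\e,\rho^\e,F^\e,M^\e)$ and $(A,B,\rho,F,M)$, and by
$q^\e$ and $q$ their fluxes. Then
\[
(u^\e,\nabla_yu^\e,q^\e)\to(u,\nabla_yu,q)\quad\text{locally uniformly in }D.
\]
\end{lem}

\begin{proof}
By (D), the functions $u^\e$ are uniformly bounded. Testing the equation with $u^\e-\varphi$ shows that
they are bounded in $H^1(D)$. Apply Lemma \ref{l:reg} with $F^\e+2\lambda\rho^\e u^\e$ in place of $F$.
By Morrey's embedding, every subsequence has a further subsequence along which
$(u^\e,\nabla_yu^\e,q^\e-M^\e)$ converges locally uniformly. Write the limit as
$(\tilde u,\nabla_y\tilde u,\tilde q-M)$. Then $\tilde u-\varphi\in H^1_0(D)$.

For any admissible triple, the differential equation in \eqref{e:Dir} together with the definition
of $q$ is equivalent to the system
\begin{equation}\label{e:sys}
\begin{aligned}
&u_x=\mathsf rq-\mathsf m\cdot\nabla_yu,\\
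&\partial_x(q-M)+\Div_y(\mathsf eq+\mathsf K\nabla_yu)+\mathsf kq+\mathsf v\cdot\nabla_yu
-2\lambda\rho u=F
\end{aligned}
\end{equation}
in the sense of distributions. In the system for $(u^\e,q^\e)$, every product consists of a weakly
convergent entry of $\Lambda^\e$ and a locally uniformly convergent factor. Hence
$(\tilde u,\tilde q)$ solves \eqref{e:sys} with the coefficients $\Lambda$. By the uniqueness in (D),
$(\tilde u,\tilde q)=(u,q)$.
\end{proof}

\subsection{An estimate of the exit time from a ball}

\begin{lem}\label{l:exit}
Let $R,r>0$, and let $\vartheta$ be the exit time of $Z^\e$ from the ball of radius $r$ around its
starting point $z$. There is $C=C(R,r)$ such that $\P_z(\vartheta\leq t)\leq C\sqrt t$ for all $\e$,
$t>0$ and $|z|\leq R$.
\end{lem}

\begin{proof}
Let $D$ be this ball and $D'$ the concentric ball of radius $r/2$. Let $u$ solve \eqref{e:Dir} for the
triple $(A^\e,B^\e,\rho^\e)$ with $\lambda=1/t$, $F=M=0$ and $\varphi=1$. By the maximum principle,
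$0\leq u\leq1$. By Proposition \ref{p:ito}, the process $\ex^{-\lambda s}u(Z^\e_s)$ stopped at
$\vartheta$ is a bounded martingale. Therefore $\P_z(\vartheta\leq t)\leq\ex\,u(z)$.

Take $\chi\in C^\infty_c(D)$ with $\chi=1$ on $D'$ and test the equation with $\chi^2u$. Young's
inequality gives
\[
2\lambda\int\rho^\e\chi^2u^2
=\int\big(-\chi^2A^\e\nabla u\cdot\nabla u-2\chi uA^\e\nabla u\cdot\nabla\chi
+\chi^2uB^\e\cdot\nabla u\big)\leq C .
\]
Also $\Div(A^\e\nabla u)+B^\e\cdot\nabla u\geq0$. The local maximum principle
\cite[Theorem 8.17]{GT} for this operator, which does not involve $\lambda$, yields
$u(z)\leq C\|u\|_{L^2(D')}\leq C\lambda^{-1/2}$.
\end{proof}

\section{Proof of Theorem \ref{t:hom} and its consequences}\label{s:conv}

\subsection{Weak relative compactness}

Fix $R_0>|z|$, and let $\widetilde Z^\e$ be the process $Z^\e$ stopped at $\tau_{R_0}$. By the strong
Markov property and Lemma \ref{l:exit}, for every bounded stopping time $\vartheta$ and every $r>0$,
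\[
\P\Big(\sup_{s\leq t}|\widetilde Z^\e_{\vartheta+s}-\widetilde Z^\e_\vartheta|\geq r\Big)
\leq C(R_0,r)\sqrt t .
\]
The processes $\widetilde Z^\e$ are bounded and continuous. By Aldous' criterion they are relatively
compact in $C(\bR_+,\bR^{n+1})$.

\subsection{Identification of the limit}

Let $\widetilde Z$ be a limit point. The functional $\tau_R$, with values in $[0,\infty]$, is continuous
at every path for which $\tau_R=\tau_{R+}$. Since $R\mapsto\tau_R$ is monotone, this equality holds
a.s.\ for $\widetilde Z$ for all but countably many $R\in(|z|,R_0)$. Call such radii good.

Let $|z|<R_1\leq R_0$, and let $(u,f)$ be a test pair for \eqref{e:MP} in $D_{R_1}$. Let $u^\e$ solve
\eqref{e:Dir} in $D_{R_1}$ for the triple $(A^\e,B^\e,\rho^\e)$ with $\lambda=0$, $F^\e=2\rho^\e f$,
$M^\e=0$ and $\varphi=u$. Take a good $R<R_1$. By Proposition \ref{p:ito}, for $s<t$ and every bounded
continuous functional $\Psi$ of the path on $[0,s]$,
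\[
\E\Big[\Big(u^\e(\widetilde Z^\e_{t\wedge\tau_R})-u^\e(\widetilde Z^\e_{s\wedge\tau_R})
-\int_{s\wedge\tau_R}^{t\wedge\tau_R}f(\widetilde Z^\e_v)\,\di v\Big)\Psi(\widetilde Z^\e)\Big]=0 .
\]
By Lemma \ref{l:stab}, $u^\e\to u$ uniformly on $\overline D_R$. Hence the same identity holds for $u$
and $\widetilde Z$. Letting $R\uparrow R_1$ along good radii, we see that $\widetilde Z$ satisfies
\eqref{e:MP} in $D_{R_1}$.

By Lemma \ref{l:uniq}, the law of $\widetilde Z_{\cdot\wedge\tau_{R_0}}$ is the same for all limit
points, and these laws are consistent as $R_0$ varies. They define an $\cL$-diffusion $Z$ up to
explosion, which is unique by the same lemma. Together with Lemma \ref{l:adm}, this proves (i).

The good radii are determined by the law of $Z$. For each of them the continuous mapping theorem gives
$Z^\e_{\cdot\wedge\tau_R}\Rightarrow Z_{\cdot\wedge\tau_R}$, and therefore
\[
\limsup_{\e\to0}\P(\tau_R(Z^\e)\leq T)\leq\P(\tau_R(Z)\leq T).
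\]
If $Z$ does not explode, the right-hand side tends to zero as $R\to\infty$. This proves (ii).

In case (iii), the equation with coefficients \eqref{e:repr} satisfies the hypotheses of Theorem
\ref{t:exist}. By Proposition \ref{p:ito}, its weak solution is an $\cL$-diffusion, so it has the law
of $Z$.\hfill$\Box$

\subsection{The effective matrix. Proof of Corollary \ref{c:matrix}}

Put $\psi=(\mathsf e-\mathsf m)/2$. From \eqref{e:Lambda} and $A+A^T=2\rho\bar\Sigma$ we get
\[
\rho\bar\Sigma^{00}=w,\qquad\bar\eta=\frac{\mathsf e+\mathsf m}2,\qquad
\rho\bar S=\frac{\mathsf K+\mathsf K^T}2-w\psi\psi^T .
\]
The same identities relate $\Lambda^\e$ to $\Sigma^{00}$, $\eta$ and $S$. The second one gives
$\bar\eta=\eta$. Set
\[
\Delta^\e=w^\e\psi^\e-w\psi=(w^\e-w)\eta-(h^\e-h).
\]
Recall that $\rho^\e\to\rho$, $1/w^\e\to1/w$, $\psi^\e\to\psi$ and $\mathsf K^\e\to\mathsf K$ weakly.
With all limits understood in the weak sense, we obtain
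\begin{align*}
\rho(\Sigma^{00}-\bar\Sigma^{00})&=\lim w^\e-w=\lim\frac{(w^\e-w)^2}{w^\e},\\
\rho(\bar S-S)&=\lim w^\e\psi^\e(\psi^\e)^T-w\psi\psi^T=\lim\frac{\Delta^\e(\Delta^\e)^T}{w^\e}.
\end{align*}
Both limits are non-negative. They vanish together if and only if $(w^\e,h^\e)\to(w,h)$ in
$L^2_\loc$. Any strong limit of $(w^\e,h^\e)$ must equal $(1/\mathsf r,\mathsf m/\mathsf r)=(w,h)$, so
the criterion follows.

In the case of strong convergence, \eqref{e:triple} shows that $A^\e$ and $\rho^\e$ converge strongly
and $B^\e$ converges weakly. Since $\Lambda$ is affine in $B$, the limit triple is given by
\eqref{e:triple} with the first row $(w,h)$. Then \eqref{e:repr} yields the drift
$b+\partial_x(w,h)/(2\rho)$, where $\rho=w/\Sigma^{00}$.\hfill$\Box$

\subsection{Sticky membranes. Proof of Theorem \ref{t:sticky}}

Fix $R>|z|$. Let $u^\e$ solve \eqref{e:Dir} in $D_{R+1}$ with $\lambda=0$, $\varphi=0$ and the
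right-hand side $-2\rho^\e g+\partial_xM^\e$. The limit problem has the right-hand side
$-2\rho g+\partial_xM=0$, so its solution is zero. By Lemma \ref{l:stab}, $u^\e$, $\nabla_yu^\e$ and
$q^\e$ tend to zero uniformly on $\overline D_R$. Hence so does $\nabla u^\e$. For $t\leq\tau_R$,
Proposition \ref{p:ito} gives
\[
\Theta^\e_t-\int_0^t(1+g(Z^\e_s))\,\di s
=u^\e(Z^\e_t)-u^\e(z)-\int_0^t(\nabla u^\e)^T\sigma^\e(Z^\e_s)\,\di W_s .
\]
By Doob's inequality, the right-hand side tends to zero in probability, uniformly in
$t\leq T\wedge\tau_R$. Since $g$ is continuous and $R$ is arbitrary, Theorem \ref{t:hom}(ii) gives
$(Z^\e,\Theta^\e)\Rightarrow(Z,\Theta)$. If $\kappa^\e_k\geq0$, all the clocks satisfy
$\Theta_t-\Theta_s\geq t-s$ for $s\leq t$. On such pairs the map
$(Z,\Theta)\mapsto Z\circ\Theta^{-1}$ is continuous, and the last assertion follows.\hfill$\Box$

\section{Rate of convergence and fluctuations. Proof of Theorem \ref{t:rate}}\label{s:rate}

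\subsection{The strong error}

For $x\in[a^\e_k,a^\e_{k+1})$ put
\[
r^\e(x)=\frac{\e}{a^\e_{k+1}-a^\e_k},\qquad\pi(x)=r^\e(x)(x-a^\e_k)(a^\e_{k+1}-x).
\]
Then $\pi'(a^\e_k\pm)=\pm\e$, and we set $\pi'(a^\e_k)=0$. For small $\e$,
\[
0\leq\pi\leq C\e^2,\qquad|\pi'|\leq\e,\qquad|r^\e-1/d|\leq C(\e+\omega_\e).
\]
In the integrals below, functions are evaluated at $Z^\e_s$. Let
$\Gamma=\e\sum_kL^{a^\e_k}(X^\e)$, so that the singular term in \eqref{e:Z} is
$\int\gamma\,\di\Gamma$. Both $\pi$ and $\pi'$ vanish on the support of $\di\Gamma$. The It\^o--Tanaka
formula gives
\begin{equation}\label{e:pi}
\di\pi(X^\e)=\pi'(\sigma^0\,\di W+b^0\,\di t)-r^\e\Sigma^{00}\,\di t+\di\Gamma .
\end{equation}
Hence all moments of $\Gamma_{T\wedge\tau_R}$ are bounded uniformly in $\e$ and $R$. In particular,
$Z^\e$ does not explode.

Let $\tilde\gamma$ be a mollification of $\gamma$ at the scale $\e$. Then
$|\tilde\gamma-\gamma|\leq C\e$, $|\nabla\tilde\gamma|\leq C$ and $|\cL_0\tilde\gamma|\leq C/\e$.
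Apply the product rule to $\pi(X^\e)\tilde\gamma(Z^\e)$ and use \eqref{e:pi} to express
$\int\tilde\gamma\,\di\Gamma$. Substituting the result into \eqref{e:Z}, we get
\begin{equation}\label{e:pert}
Z^\e_t=z+\int_0^t\sigma\,\di W+\int_0^t\bar b\,\di s+\mathcal E^\e_t,
\end{equation}
where
\begin{equation}\label{e:err}
\begin{aligned}
\mathcal E^\e_t={}&-\int_0^t\pi'\tilde\gamma\,\sigma^0\di W\\
&-\int_0^t\pi'\Big(b^0\tilde\gamma+\sum_{j=0}^n\Sigma^{0j}\partial_j\tilde\gamma\Big)\di s
+\int_0^t\Big(r^\e-\frac1d\Big)\Sigma^{00}\tilde\gamma\,\di s\\
&+\int_0^t(\gamma-\tilde\gamma)\Big(\di\Gamma-\frac{\Sigma^{00}}d\,\di s\Big)
+(\pi\tilde\gamma)(Z^\e_s)\Big|_{s=0}^{s=t}
-\int_0^t\pi\big(\nabla\tilde\gamma\,\sigma\,\di W+\cL_0\tilde\gamma\,\di s\big).
\end{aligned}
\end{equation}
The bounds above and the Burkholder--Davis--Gundy inequality give
$\E\sup_{t\leq T}|\mathcal E^\e_t|^p\leq C(\e+\omega_\e)^p$. The functions $\sigma$ and $\bar b$ are
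Lipschitz. Subtracting \eqref{e:lim} from \eqref{e:pert} and applying Gronwall's lemma proves (i).

\subsection{The limit of the normalized error}

Under the hypotheses of (ii), $a^\e_{k+1}-a^\e_k=\e d_0(\e k)+\mathcal O(\e^2)$ uniformly in $k$. Hence
$d=d_0\circ I^{-1}\in C^1_b$ and $\omega_\e=\mathcal O(\e)$. Moreover,
$\int_{a^\e_k}^{a^\e_{k+1}}\di x/d(x)=\e$. On each interval $(a^\e_k,a^\e_{k+1})$, the function
$\pi'/\e$ decreases linearly from $1$ to $-1$. Therefore each of the three functions
\begin{equation}\label{e:three}
\pi'/\e,\qquad(\pi'/\e)^2-1/3,\qquad(r^\e-1/d)/\e
\end{equation}
is bounded uniformly in $\e$ and has zero integral over every such interval.

\begin{lem}\label{l:avg}
Let $\phi^\e$ be one of the functions \eqref{e:three}, and let $g$ be bounded and continuous. Then
$\sup_{t\leq T}\big|\int_0^t\phi^\e(X^\e_s)g(Z^\e_s)\,\di s\big|\to0$ in $L^2(\P)$.
\end{lem}

\begin{proof}
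There is a $C^1$ function $\Phi$ with $\Phi''=\phi^\e$ and $\Phi'(a^\e_k)=0$ for all $k$. It satisfies
$|\Phi'|\leq C\e$. It\^o's formula for $\Phi(X^\e)$ contains no local times:
\[
\frac12\int_0^t\phi^\e\Sigma^{00}\,\di s
=\Phi(X^\e_t)-\Phi(X^\e_0)-\int_0^t\Phi'\,(\sigma^0\di W+b^0\di s).
\]
The supremum of the right-hand side over $t\leq T$ is $\mathcal O(\e)$ in $L^2(\P)$. This proves the
claim for $g=\Sigma^{00}$. In general, replace the bounded process $(g/\Sigma^{00})(Z^\e_s)$ by its
values at the left endpoints of a fixed partition of $[0,T]$. The resulting integral tends to zero
by the case just proved. By (i), the family $Z^\e$ is tight, so the replacement error is small
uniformly in $\e$ when the mesh is small.
\end{proof}

Since $\gamma\in C^2_b$, we may take $\tilde\gamma=\gamma$ in \eqref{e:err}. The third line of
\eqref{e:err} is then $\mathcal O(\e^2)$, and the second line is $o(\e)$ by Lemma \ref{l:avg}. Here and
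below, errors are measured in the norm $(\E\sup_{t\leq T}|\cdot|^2)^{1/2}$. Put
\[
H=\sqrt{\Sigma^{00}/3}\;\gamma,\qquad
\widehat W^\e_t=-\sqrt3\int_0^t\frac{\pi'}{\e}\,\frac{\sigma^0\,\di W}{\sqrt{\Sigma^{00}}} .
\]
Then $\e^{-1}\mathcal E^\e=\int H(Z^\e)\,\di\widehat W^\e+o(1)$. By Lemma \ref{l:avg},
$\langle\widehat W^\e\rangle_t\to t$ and $\langle\widehat W^\e,W^l\rangle_t\to0$. The martingale central
limit theorem \cite[Theorem 7.1.4]{EK} gives $(W,\widehat W^\e)\Rightarrow(W,\widehat W)$, an
$(m+1)$-dimensional standard Brownian motion.

Let $\widehat U^\e$ solve the linear equation \eqref{e:U} with $\widehat W^\e$ in place of
$\widehat W$. By (i), the process $U^\e=\e^{-1}(Z^\e-Z)$ satisfies
$\E\sup_{t\leq T}|U^\e_t|^4\leq C$. The functions $\nabla\bar b$, $\nabla\sigma$ and $H$ are bounded
and continuous. Hence \eqref{e:pert} and the mean value theorem show that $U^\e$ solves the same
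equation as $\widehat U^\e$ up to an additive term $o(1)$. By Gronwall's lemma,
$U^\e-\widehat U^\e=o(1)$.

The pair $(Z,\widehat U^\e)$ solves the fixed system \eqref{e:lim}, \eqref{e:U} driven by
$(t,W,\widehat W^\e)$. Its coefficients are locally Lipschitz, and the limit system has a unique global
solution. The driving martingales converge in law, and their brackets are uniformly bounded on
$[0,T]$. The stability theorem of Kurtz and Protter \cite[Theorem 5.4]{KP} therefore yields
$(Z,\widehat U^\e)\Rightarrow(Z,U)$.

Finally, if $\gamma(z)\neq0$, the quadratic variation of $U$ on $[0,T]$ is at least
$\int_0^T|H(Z_s)|^2\,\di s>0$. So $U$ does not vanish identically, and
$\liminf_{\e\to0}\e^{-p}\,\E\sup_{t\leq T}|Z^\e_t-Z_t|^p>0$.\hfill$\Box$

\end{document}
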